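\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{defn}{Definition}
\newtheorem*{claimm}{Claim}
\newtheorem*{BG}{Broken Gorenstein Conjecture}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\inn}{in}

\begin{document}

\title[Liaison and the broken Gorenstein conjecture]{Liaison and counterexamples to the broken Gorenstein conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jelisiejew, Ramkumar and Sammartano conjectured that the smooth points of $\Hilb^d(\mathbb{A}^3)$ on the smoothable component all admit broken Gorenstein structures. Using sequentially bounded licci ideals, we disprove this for every $d\geq 12$, in every characteristic. We also give counterexamples of every Cohen-Macaulay type $t\geq 2$.
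\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}
A basic problem about the Hilbert scheme $\Hilb^d(\mathbb{A}^3)$ is to recognize its smooth points. The Hilbert scheme of points in the plane is smooth and irreducible~\cite{Fogarty}, but $\Hilb^d(\mathbb{A}^3)$ is singular for $d\geq 4$ and reducible for large $d$~\cite{Iarrobino}. Jelisiejew, Ramkumar and Sammartano~\cite{JRS} proposed a solution in terms of the intrinsic structure of the corresponding algebras.

Let $S:=k[x,y,z]$, where $k$ is an algebraically closed field. A module $K$ over a finite $k$-algebra $R$ is {\it cocyclic} if $\Hom_k(K,k)$ is cyclic. {\it Broken Gorenstein structures} are defined recursively. A Gorenstein algebra has one, and so does any algebra $R$ with an ideal $K$ such that $R/K$ is Gorenstein, $K$ is cyclic or cocyclic, and $R/\ann(K)$ has a broken Gorenstein structure. The structure is {\it without flips} if $K$ is cyclic at every step. The main conjecture of \cite{JRS} reads as follows.

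\begin{BG}
For an ideal $I\subset S$ of colength $d$, the following are equivalent:
\begin{enumerate}
\item $S/I$ has a broken Gorenstein structure;
\item $I$ is licci;
\item $[S/I]$ is a smooth point of $\Hilb^d(\mathbb{A}^3)$ and lies on the smoothable component.
\end{enumerate}
\end{BG}

There is substantial evidence for it. Gorenstein quotients of $S$ are licci by a theorem of Watanabe~\cite{Watanabe}, and licci ideals are unobstructed by work of Buchweitz~\cite{Buchweitz}. Jelisiejew, Ramkumar and Sammartano~\cite{JRS} proved that a broken Gorenstein structure forces smoothness, that a structure without flips forces the licci property, and that the conjecture is true for monomial ideals. Licci ideals of height three have also been classified up to deformation, in characteristic zero, by Guerrieri, Ni and Weyman; see \cite{GNW}.

Our construction resembles an idea from Chong's work~\cite{Chong} on the Eisenbud-Green-Harris conjecture: a sequence of links with decreasing degrees can be imitated by monomial links, without changing the Hilbert function. Here the comparison runs in the opposite direction. Our examples can be described by taking a sequence of monomial links and replacing it by a general sequence of the same degrees. The new ideal inherits its Hilbert function and its smoothability from the monomial one, and it is still a smooth point. However, it can lose the broken Gorenstein structure, so neither (2) nor (3) implies (1).

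\begin{thm}\label{thm:Main}
Let $\alpha\in k\setminus\{0,1,3\}$. The ideal
\[
I=\langle\, y^2-xz,\ x^3,\ x^2y+xz^2,\ x^2z+\alpha yz^2,\ z^3\,\rangle
\]
has colength $12$ and satisfies (2) and (3), but $S/I$ has no broken Gorenstein structure. Moreover, for every $d\geq 12$ there is an ideal of colength $d$ that satisfies (2) and (3) but not (1).
\end{thm}

We prove this in Section \ref{sec:Quadric}, where we also construct counterexamples of every type $t\geq 3$. Algebras of type two need a separate argument, because their structures may begin with a flip. They are treated in Section \ref{sec:Variations} with the help of the Buchsbaum-Eisenbud structure theorem~\cite{BE}. We do not address whether (1) or (3) implies (2), and we do not claim that $12$ is the smallest possible colength.

\section{Liaison Theory and Broken Gorenstein Structures}\label{sec:Liaison}
The characteristic of $k$ is arbitrary. Put $\m:=\langle x,y,z\rangle$, and write $H(R,-)$ for the Hilbert function of a graded algebra $R$. For a finite local algebra $R$, let $\omega_R:=\Hom_k(R,k)$. This is a faithful module of the same length as $R$. The {\it type} of $R$ is the dimension of its socle, or equivalently the minimal number of generators of $\omega_R$. If $f$ is a non-zero element of a graded domain or of its completion, then $\inn(f)$ is its non-zero component of lowest degree, and that degree is the {\it order} of $f$. The order of $0$ is infinite.

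The {\it smoothable component} of $\Hilb^d(\mathbb{A}^3)$ is the closure of the locus of reduced schemes. It has dimension $3d$ and contains every monomial ideal of colength $d$; see \cite{CEVV,Hartshorne}. The tangent space to $\Hilb^d(\mathbb{A}^3)$ at $[S/I]$ is $\Hom_S(I,S/I)$.

\begin{defn}
Two $\m$-primary ideals $I,I'$ are {\it directly linked} by an $\m$-primary complete intersection $J\subseteq I\cap I'$ if $J:I=I'$ and $J:I'=I$. An $\m$-primary ideal is {\it licci} if a finite sequence of direct links joins it to a complete intersection. An arbitrary ideal of finite colength is called licci if it is licci at each point of its support.
\end{defn}

Since $S/J$ is Artinian and Gorenstein, each of the two colon equalities implies the other.

\begin{defn}[{\cite{Chong}}]
A homogeneous licci ideal is {\it sequentially bounded} if the complete intersections in such a sequence can be chosen homogeneous, so that their lists of degrees, each written in increasing order, weakly decrease termwise along the sequence.
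\end{defn}

We need two classical results.

\begin{thm}[{\cite{DGO}}]\label{thm:DGO}
Suppose homogeneous $\m$-primary ideals $I,I'$ are directly linked by a homogeneous complete intersection $J$, and let $s$ be the socle degree of $S/J$. Then $H(S/I,i)=H(S/J,i)-H(S/I',s-i)$ for all $i$.
\end{thm}

\begin{thm}[{\cite{BE}}]\label{thm:BE}
A Gorenstein ideal of height three in a regular local ring is minimally generated by the submaximal Pfaffians of an alternating matrix $P$ of odd size with entries in the maximal ideal. The column vector $p$ of signed Pfaffians satisfies $Pp=0$.
\end{thm}

Replacing $P$ by $QPQ^{\top}$, with $Q$ invertible, replaces $p$ by a unit multiple of $(Q^{\top})^{-1}p$. Hence $p$ may be taken to be a unit multiple of any prescribed list of minimal generators.

The next lemma describes how a broken Gorenstein structure can begin.

\begin{lemma}\label{lemma:FirstStep}
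Let $R$ be a finite algebra with a broken Gorenstein structure. Then every local factor of $R$ has one. If $R$ is local, then at least one of the following holds:
\begin{enumerate}
\item[(i)] $R/\langle f\rangle$ is Gorenstein for some non-unit $f$, possibly zero;
\item[(ii)] $R$ has type two, and there is $F\in\omega_R$ such that $\omega_R/RF$ is cyclic and $R/\ann(\omega_R/RF)$ has a broken Gorenstein structure.
\end{enumerate}
\end{lemma}

\begin{proof}
Both assertions are clear if $R$ is Gorenstein. Otherwise, let $K$ be the first ideal in a structure with as few steps as possible, so that $K\neq R$.

Let $R'$ be a local factor of $R$, and put $K':=KR'$. If $K'=0$, then $R'$ is Gorenstein. If not, $R'/\ann(K')$ is a local factor of $R/\ann(K)$, and it has a structure by induction on the number of steps. When $K'=R'$, this factor is $R'$ itself. In the remaining case, $K'$ is cyclic or cocyclic and $R'/K'$ is Gorenstein, so $K'$ begins a structure on $R'$.

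Now let $R$ be local. If $K$ is cyclic, we have (i). If $K$ is cocyclic, consider the exact sequence
\[
0\to\omega_{R/K}\to\omega_R\to\Hom_k(K,k)\to 0.
\]
Both outer terms are cyclic and $R$ is not Gorenstein, so $R$ has type two. Since $K$ and its dual have the same annihilator, a generator $F$ of $\omega_{R/K}$ satisfies (ii).
\end{proof}

\section{Sequentially Bounded Licci Ideals on a Quadric Cone}\label{sec:Quadric}
We first introduce a family of licci ideals that contains a monomial ideal, and all of whose members have sequences of links of the same degrees. The counterexamples of this section are members that contain an irreducible quadric.

\begin{defn}
Fix positive integers $\gamma,e,t$. Let $g\in S_\gamma$, and let $A$ be a $t\times(t+1)$ matrix with entries in $S_e$. Write $\Delta=(\Delta_1,\dots,\Delta_{t+1})^{\top}$ for its vector of signed maximal minors, so that $A\Delta=0$, and put
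\[
I(g,A):=\langle g,\Delta_1,\dots,\Delta_{t+1}\rangle.
\]
Let $U(\gamma,e,t)$ be the set of pairs $(g,A)$ for which $I(g,A)$ is $\m$-primary.
\end{defn}

The set $U(\gamma,e,t)$ is open in an affine space. It is non-empty, and hence irreducible: taking $g=x^\gamma$, and $A$ with $y^e$ on the diagonal, $z^e$ just above it and zeros elsewhere, we obtain the monomial ideal
\[
M_t:=\langle x^\gamma\rangle+\langle y^e,z^e\rangle^t.
\]
The ideals $M_t$ and $M_{t-1}$ are directly linked by $\langle x^\gamma,y^{te},z^{te}\rangle$, so $M_t$ arises from successive links by pure powers, in the manner of \cite{Chong}.

\begin{thm}\label{thm:Quadric}
Let $t\geq 3$, let $g$ be an irreducible quadric, and let $A$ be a general $t\times(t+1)$ matrix of linear forms. Then $I(g,A)$ is a sequentially bounded licci ideal of colength $t(t+1)$ that satisfies (3). The algebra $S/I(g,A)$ has type $t$ and has no broken Gorenstein structure.
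\end{thm}

The proof rests on two propositions. The first compares each member of the family with $M_t$. The links in its proof are Gaeta's~\cite{Gaeta}, with $g$ adjoined; see also \cite{PS}.

\begin{prop}\label{prop:Family}
Let $(g,A)\in U(\gamma,e,t)$, and put $I:=I(g,A)$, $R:=S/I$ and $T:=S/\langle g\rangle$.
\begin{enumerate}
\item[(a)] The rows of $A$ generate the syzygies of $\Delta$ over $T$, and
\[
\omega_R\cong\coker(A:T^{t+1}\to T^t).
\]
In particular, $R$ has type $t$.
\item[(b)] $I$ is a sequentially bounded licci ideal with the same Hilbert function as $M_t$. Its colength is $d:=\gamma e^2t(t+1)/2$.
\item[(c)] $[R]$ is a smooth point of $\Hilb^d(\mathbb{A}^3)$ on the smoothable component.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The ring $T$ is Gorenstein of dimension two, and $IT$ has grade two. By the Hilbert-Burch theorem, the complex
\begin{equation}\tag{$*$}\label{eqn:HB}
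0\longrightarrow T^t\xrightarrow{\ A^{\top}\ }T^{t+1}\xrightarrow{\ \Delta^{\top}\ }IT\longrightarrow 0
\end{equation}
is exact. Therefore $\omega_R\cong\Ext_T^2(R,T)\cong\coker(A)$. This presentation is minimal, since the entries of $A$ lie in $\m$.

(b) We use induction on $t$. For $t=1$, the ideal $I$ is a complete intersection of degrees $\gamma,e,e$. Let $t\geq 2$. After general constant column operations on $A$, the ideal $J:=\langle g,\Delta_t,\Delta_{t+1}\rangle$ is a complete intersection of degrees $\gamma,te,te$. Let $A'$ be the transpose of the matrix formed by the first $t-1$ columns of $A$, and put $I':=I(g,A')$. Laplace expansion gives $J\subseteq I'$, so $(g,A')\in U(\gamma,e,t-1)$. From \eqref{eqn:HB} and part (a),
\[
I/J\cong\coker(A':T^t\to T^{t-1})\cong\omega_{S/I'}.
\]
Taking annihilators gives $J:I=I'$.

Thus $I$ is joined to a complete intersection of degrees $\gamma,e,e$ by links of degrees $\gamma,je,je$, for $j=t,t-1,\dots,2$. This shows that $I$ is sequentially bounded. By Theorem \ref{thm:DGO}, its Hilbert function depends only on $\gamma,e,t$, and so equals that of $M_t$. Counting the monomials outside $M_t$ gives $d$.

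(c) Applying $\Hom_T(-,R)$ to \eqref{eqn:HB} gives an exact sequence
\[
0\to\Hom_T(IT,R)\to R^{t+1}\xrightarrow{\ A\ }R^t\to\omega_R\to 0,
\]
so $\dim_k\Hom_T(IT,R)=2d$. The sequence $0\to\langle g\rangle\to I\to IT\to 0$ then yields $\dim_k\Hom_S(I,R)\leq 3d$. Consequently $[R]$ is a smooth point as soon as it lies on the smoothable component.

This applies to the monomial point $[S/M_t]$, which therefore lies on no other component. The Hilbert function is constant on the variety $U(\gamma,e,t)$, so our family is flat and defines a morphism $U(\gamma,e,t)\to\Hilb^d(\mathbb{A}^3)$. The preimage of the smoothable component is closed, and it contains a neighborhood of the pair defining $M_t$. By irreducibility, it is all of $U(\gamma,e,t)$.
\end{proof}

The second proposition shows that, on a quadric cone, the Hilbert function leaves only one condition to check.

\begin{prop}\label{prop:Obstruction}
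Let $t\geq 3$, let $(g,A)\in U(2,1,t)$ with $g$ irreducible, and put $I:=I(g,A)$. If $\m^t\subseteq I+\langle\ell\rangle$ for every non-zero linear form $\ell$, then $S/I$ has no broken Gorenstein structure.
\end{prop}

\begin{proof}
By Proposition \ref{prop:Family}, the algebra $S/I$ has type $t\geq 3$ and Hilbert function
\[
(1,3,5,\dots,2t-1,t).
\]
In particular $\m^{t+1}\subseteq I$. By Lemma \ref{lemma:FirstStep}, it suffices to show that $B:=S/(I+\langle f\rangle)$ is not Gorenstein for any $f\in\m$, homogeneous or not. Suppose it is, and let $\n$ be its maximal ideal.

\begin{claimm}
We have $\dim_k\n^{t-1}/\n^t\leq 3$, and this dimension is at most $1$ if $\n^t=0$.
\end{claimm}

\begin{proof}[Proof of Claim]
\renewcommand{\qedsymbol}{$\blacksquare$}
If $\n^t=0$, then $\n^{t-1}$ lies in the one-dimensional socle. Otherwise $\n^t$ is the socle, because $\n^{t+1}=0$. Multiplication then embeds $\n^{t-1}/\n^t$ in $\Hom_k(\n/\n^2,\n^t)$, which has dimension at most $3$.
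\end{proof}

The ring $T:=S/\langle g\rangle$ is a graded domain with $H(T,i)=2i+1$ for $i\geq 0$. Let $\delta\geq 1$ be the order of $f$ in $T$. If $f\neq 0$ in $T$, then the initial forms of the elements of $fT$ are exactly the non-zero homogeneous multiples of $\inn(f)$. Since $B/\n^t=T/(fT+\m^tT)$, we obtain
\[
\dim_k\n^{t-1}/\n^t=
\begin{cases}
2\delta,&\text{if }\delta\leq t-1,\\
2t-1,&\text{if }\delta\geq t.
\end{cases}
\]
For $\delta\geq 2$ this is at least $4$, contrary to the claim.

If $\delta=1$, let $\ell$ be the linear part of $f$. By hypothesis,
\[
S_t=I_t+\ell S_{t-1}\subseteq I+\langle f\rangle+\m^{t+1}=I+\langle f\rangle.
\]
Hence $\n^t=0$, while $\dim_k\n^{t-1}=2$. This also contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Quadric}]
At a fixed point of the conic $g=0$, the matrices $A$ of rank less than $t$ form a set of codimension two. A general $A$ therefore has rank $t$ along the whole conic, which means that $(g,A)\in U(2,1,t)$.

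For a fixed non-zero $w\in k^{t+1}$ and a fixed non-zero linear form $\ell$, the congruence $Aw\equiv 0\pmod{\ell}$ imposes $2t$ independent linear conditions on $A$. The pairs $([w],[\ell])$ form a variety of dimension $t+2<2t$. So for general $A$, no such congruence holds.

We now check the hypothesis of Proposition \ref{prop:Obstruction}. The ring $D:=S/\langle g,\ell\rangle$ is Cohen-Macaulay of dimension one, and $\dim_kD_t=2$. If the minors of $A$ do not span $D_t$, then $\Delta=\theta w$ over $D$ for some $\theta\in D_t$ and $w\in k^{t+1}$. Since $I(g,A)$ is $\m$-primary, $w\neq 0$ and $\theta$ is a non-zero-divisor of $D$. From $A\Delta=0$ we get $Aw=0$ over $D$. The entries of $Aw$ are linear, so they are multiples of $\ell$, which we have excluded. The theorem now follows from Propositions \ref{prop:Family} and \ref{prop:Obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
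Let $g:=y^2-xz$, and identify $S/\langle g\rangle$ with $k[p^2,pq,q^2]$ by $(x,y,z)=(p^2,pq,q^2)$. The four cubics become binary sextics without a common zero. In the coordinate $u=q/p$, they are
\[
1,\qquad u+u^4,\qquad u^2+\alpha u^5,\qquad u^6.
\]
Since $\alpha\neq 1$, these four polynomials and their products with $u$ are linearly independent, so the sextics have no syzygy of degree at most one. By the Hilbert-Burch theorem, their syzygy module over $k[p,q]$ has three generators whose degrees add up to $6$, and the sextics are, up to a scalar, the signed maximal minors of the resulting matrix. All three degrees must equal $2$. The entries thus lift to linear forms in $S$, and $I=I(g,A)$ for some $(g,A)\in U(2,1,3)$. By Proposition \ref{prop:Family}, $I$ has colength $12$ and satisfies (2) and (3).

Next we show that the sextics embed $\mathbb{P}^1$ in $\mathbb{P}^3$. The map is unramified at $\infty$ because $\alpha\neq 0$. At a finite point, its derivative is
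\[
(1+4u^3,\ 2u+5\alpha u^4,\ 6u^5).
\]
Outside characteristic three, the first and last entries have no common zero. In characteristic three, the first two entries are $1+u^3$ and $2u(1+\alpha u^3)$, which have no common zero since $\alpha\neq 1$.

Two distinct points with the same image must have the form $u$ and $\zeta u$, where $u\neq 0,\infty$, $\zeta^6=1$ and $\zeta\neq 1$. With $w:=u^3$, they satisfy
\[
1+w=\zeta(1+\zeta^3w),\qquad 1+\alpha w=\zeta^2(1+\alpha\zeta^3w).
\]
If $\zeta^3=1$, then $1+w=1+\alpha w=0$, which forces $\alpha=1$. Otherwise the characteristic is not two and $\zeta^3=-1$. The first equation excludes $\zeta=-1$, so $\zeta^2+1=\zeta$. Eliminating $w$ now gives $\alpha=(\zeta+1)^2/(\zeta^2+1)=3$. Both values of $\alpha$ were excluded, so the map is an embedding.

Every line $\ell=0$ meets the conic in a scheme of length two, and an embedding separates this scheme. Hence the four cubics span $(S/\langle g,\ell\rangle)_3$. By Proposition \ref{prop:Obstruction}, $S/I$ has no broken Gorenstein structure.

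For $d>12$, add $d-12$ distinct reduced points away from the origin. The resulting scheme is licci and smoothable, and its tangent space has dimension $36+3(d-12)=3d$. By Lemma \ref{lemma:FirstStep}, it has no broken Gorenstein structure.
\end{proof}

\begin{cor}\label{cor:NotOpen}
For $d\geq 12$, the closed points of $\Hilb^d(\mathbb{A}^3)$ that have a broken Gorenstein structure do not form an open subset of the set of closed points.
\end{cor}

\begin{proof}
Take $\gamma=2$ and $e=1$. The ideal $M_t+\langle y\rangle=\langle x^2,y,z^t\rangle$ is a complete intersection, and $M_t:y=M_{t-1}$. By induction, $S/M_t$ has a broken Gorenstein structure. So does $S/M_3\times k^{d-12}$, as one sees by taking the first factor for $K$. Adding $d-12$ fixed points to our family gives a morphism $U(2,1,3)\to\Hilb^d(\mathbb{A}^3)$. The preimage of the set in question is non-empty, and its complement is dense by Theorem \ref{thm:Quadric}. Hence the preimage is not open.
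\end{proof}

\section{Variations of the Conjecture}\label{sec:Variations}
The examples above have type at least three, which rules out a flip at the first step, and their ideals need at least five generators. One could therefore try to save the conjecture by restricting it to algebras of type two, or to almost complete intersections. We refute both variations with a single example.

In this section, $g$ is a cubic form defining a smooth plane curve $C$, and $T:=S/\langle g\rangle$. Thus $C$ has genus one, and $T_j=H^0(C,\cO_C(j))$ has dimension $3j$ for $j\geq 1$. We write $\widehat S:=k[[x,y,z]]$ and keep the symbol $\m$ for its maximal ideal. Consider two conditions on a triple $(v_1,v_2,v_3)\in T_b^3$.
\begin{enumerate}
\item[(A)] There is no non-zero $(u_1,u_2,u_3)\in T_2^3$ with $\sum u_iv_i=0$.
\item[(B)] No two linearly independent elements of the span of the $v_i$ have a common homogeneous factor of positive degree in $T$.
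\end{enumerate}
Since $T$ is a domain, (A) also excludes syzygies of degree $0$ and $1$. In particular, it implies that the $v_i$ are linearly independent.

\begin{lemma}\label{lemma:FourGens}
Let $b\geq 3$, let $v_1,v_2,v_3\in\m^b\subset\widehat S$, and suppose $L:=\langle g,v_1,v_2,v_3\rangle$ is $\m$-primary. Let $\bar v_i\in T_b$ be the class of the degree $b$ component of $v_i$. If $(\bar v_1,\bar v_2,\bar v_3)$ satisfies (A) and (B), then $\widehat S/(L+\langle f\rangle)$ is not Gorenstein for any $f\in\m$.
\end{lemma}

\begin{proof}
Suppose $J:=L+\langle f\rangle$ is Gorenstein. By Theorem \ref{thm:BE}, it has three or five minimal generators.

Assume it has five. Choose an alternating matrix $P=(P_{ij})_{0\leq i,j\leq 4}$ with entries in $\m$ whose vector of signed Pfaffians is a unit multiple of $(g,v_1,v_2,v_3,f)$. Put $u_i:=P_{4i}$. As $P_{44}=0$, the last row gives
\[
u_0g+u_1v_1+u_2v_2+u_3v_3=0.
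\]
Expanding the Pfaffian that omits the index $0$ along its last row shows that $g\in\m\langle u_1,u_2,u_3\rangle$. So the least order $j$ of $u_1,u_2,u_3$ is at most $2$. Their components of degree $j$ then form a non-zero syzygy of the $\bar v_i$ over $T$, contrary to (A).

Assume instead that $J$ has three generators. If $g\in\m J$, then $g\equiv uf\pmod{\m^4}$ for some $u\in\m$, and so $g=\inn(u)\inn(f)$. This is impossible, because $g$ is irreducible. Hence the vector space $W:=J/(\m J+\langle g\rangle)$ has dimension two.

If $J=L$, then $\m J+\langle g\rangle\subseteq\m^{b+1}+\langle g\rangle$, and (A) makes $v_1,v_2,v_3$ linearly independent in $W$. This is absurd, so $J\neq L$. By Nakayama's lemma, the $v_i$ span a proper subspace of $W$. There is thus a two-dimensional space of vectors $c\in k^3$ for which
\[
\textstyle\sum c_iv_i\equiv u_cf\pmod{\m^{b+1}+\langle g\rangle}
\]
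with $u_c\in\m$. For $c\neq 0$, taking initial forms in $T$ gives $\sum c_i\bar v_i=\inn(u_c)\inn(f)$. The common factor $\inn(f)$ contradicts (B).
\end{proof}

\begin{lemma}\label{lemma:General}
A general $2\times 3$ matrix $A$ with entries in $T_5$ has the following properties.
\begin{enumerate}
\item[(a)] For every non-zero $\lambda\in k^2$, the row $\lambda A$ has no common zero on $C$ and satisfies (A) and (B).
\item[(b)] For every non-zero $\mu\in k^3$, the two entries of $A\mu$ have no common homogeneous factor of positive degree.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The space $T_5^3$ has dimension $45$, and $[\lambda]$ varies in $\mathbb{P}^1$. So it suffices to show that the triples $v$ violating one of the three conditions form a set of dimension at most $43$. Triples with a common zero depend on $1+42$ parameters, and linearly dependent triples on $2+30$. From now on, let $v$ be linearly independent.

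Suppose $v$ has a non-zero syzygy $u\in T_2^3$. Then the $u_i$ span a space of dimension at least two. Let $D$ be their divisor of common zeros, put $j:=\deg D$, and let $N:=\cO_C(2)(-D)$. Since $h^0(N)\geq 2$, we have $j\leq 4$ and $h^0(N)=6-j$. For fixed $j$, the class $[u]$ therefore depends on at most $j+3(6-j)-1=17-2j$ parameters. Two general linear combinations of the $u_i$ generate $N$, and they give an exact sequence
\[
0\to N^{-1}(5)\to\cO_C(5)^2\to N(5)\to 0.
\]
The first term has positive degree, so its $H^1$ vanishes. It follows that $\sum u_iv_i=0$ imposes $h^0(N(5))=21-j$ conditions on $v$. These triples thus depend on at most $(17-2j)+45-(21-j)\leq 41$ parameters.

Suppose $v$ violates (B), with a common factor $h$ of degree $\delta$. Then $1\leq\delta\leq 4$. View $v$ as a linear map $k^3\to T_5$. It is determined by a plane in $k^3$, the class $[h]$, a linear map from that plane to $hT_{5-\delta}$, and one further element of $T_5$. The number of parameters is at most
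\[
2+(3\delta-1)+6(5-\delta)+15=46-3\delta\leq 43.
\]

(b) The pairs in $T_5^2$ with a common factor of degree $\delta\leq 4$ depend on at most $(3\delta-1)+6(5-\delta)\leq 26$ parameters, and those with a common factor of degree $5$ on $16$. These sets have codimension at least $4$, whereas $[\mu]$ varies in $\mathbb{P}^2$.
\end{proof}

\begin{prop}\label{prop:TypeTwo}
Let $A$ be a general $2\times 3$ matrix of quintic forms. Then $I(g,A)$ is a sequentially bounded licci ideal with four generators and colength $225$ that satisfies (3). The algebra $R:=S/I(g,A)$ has type two and has no broken Gorenstein structure.
\end{prop}

\begin{proof}
Choose $A$ so that its image over $T$ is as in Lemma \ref{lemma:General}. It has rank two at every point of $C$, so $(g,A)\in U(3,5,2)$. In view of Proposition \ref{prop:Family}, we only have to exclude the two cases of Lemma \ref{lemma:FirstStep}.

For case (i), we apply Lemma \ref{lemma:FourGens} to the three minors of $A$, with $b=10$. Their syzygies over $T$ are generated by the rows of $A$, which have degree $5$, so (A) holds. Suppose (B) fails, with common factor $h$. After constant column operations, we may write $A=(a\ a'\ a'')$, where $h$ divides $\det(a\ a')$ and $\det(a\ a'')$ in $T$. By Cramer's rule, $h$ divides both entries of $\det(a'\ a'')\,a$. The three minors generate an ideal of finite colength in $T$, so $h,\det(a'\ a'')$ is a regular sequence. Hence $h$ divides both entries of $a$, contrary to Lemma \ref{lemma:General}(b). So (B) holds, and case (i) does not occur.

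For case (ii), let $F\in\omega_R$ be such that $\omega_R/RF$ is cyclic. Using Proposition \ref{prop:Family}(a), represent $F$ by a vector $(F_1,F_2)\in\widehat S^2$. Since $\omega_R$ needs two generators, one of $F_1,F_2$ is a unit. The row $\lambda:=(F_2,-F_1)$ identifies $\widehat S^2/\widehat S(F_1,F_2)$ with $\widehat S$. Therefore
\[
\omega_R/RF\cong\widehat S/L,\qquad\text{where }L:=\langle g,v_1,v_2,v_3\rangle\text{ and }(v_1,v_2,v_3):=\lambda A.
\]
We must show that $\widehat S/L$ has no broken Gorenstein structure. The $v_i$ lie in $\m^5$, and their components of degree $5$ form the row $\bar v=\lambda(0)A$, with $\lambda(0)\neq 0$. By Lemmas \ref{lemma:General}(a) and \ref{lemma:FourGens}, case (i) does not occur for $\widehat S/L$. The following claim excludes case (ii) for $\widehat S/L$.

\begin{claimm}
The algebra $\widehat S/L$ has type at least three.
\end{claimm}

\begin{proof}[Proof of Claim]
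\renewcommand{\qedsymbol}{$\blacksquare$}
Let $E$ be the kernel of the surjection $\bar v:\cO_C^3\to\cO_C(5)$. It is a vector bundle of rank two with determinant $\cO_C(-5)$, so $E^\vee\cong E(5)$. Condition (A) says that $H^0(E(2))=0$, and Serre duality gives $H^1(E(3))=0$. Thus $\bar v:T_3^3\to T_8$ is surjective. It follows that $\m^8\subseteq L+\m^9$, and hence $\m^8\subseteq L$ by Nakayama's lemma. So $(\m^7+L)/L$ lies in the socle.

This space is the quotient of $T_7$ by the initial forms of degree $7$ of the elements $\sum u_iv_i$ of $\widehat S/\langle g\rangle$. Let $j$ be the least order of the $u_i$ in that ring. If $j\geq 3$, then $\sum u_iv_i$ has order at least $8$. If $j\leq 2$, then by (A) it has order exactly $5+j$, and its initial form lies in $\sum T_j\bar v_i$. The initial forms of degree $7$ therefore lie in $\sum T_2\bar v_i$, which has dimension $18$. As $\dim_kT_7=21$, the socle has dimension at least $3$.
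\end{proof}

Hence $\widehat S/L$ has no broken Gorenstein structure for any choice of $F$, and neither does $R$.
\end{proof}

Algebras of type one, and in particular complete intersections, are Gorenstein. Theorem \ref{thm:Quadric} and Proposition \ref{prop:TypeTwo} show that the conjecture fails for every other value of the type, and for every other number of generators.

\begin{cor}
For every $t\geq 2$, there is a homogeneous $\m$-primary ideal $I\subset S$ with $t+2$ minimal generators such that $S/I$ has type $t$, and $I$ satisfies (2) and (3) but not (1).
\end{cor}

\begin{proof}
In both constructions, the $t+1$ minors minimally generate $I/\langle g\rangle$ by \eqref{eqn:HB}, and $g$ has smaller degree than the minors. So $I$ has $t+2$ minimal generators.
\end{proof}

\end{document}
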